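\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\mc}{\mathcal}
\newcommand{\vep}{\varepsilon}
\newcommand{\thf}{\tfrac12}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator*{\Res}{Res}

\title{The Error Term in Counting Forms of Given Discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count integral binary quadratic forms of discriminant $h>0$, square or not, whose outer coefficients have size at most $X$. For the smooth count of Hulse, Kuan, K\i ral and Lim we show that the error term is $O(X^{1/2})$ and $\Omega_\pm(X^{1/2})$ for every $h$. For the sharp count we lower the error term from $O(X^{34/39})$ to $o(X^{1/2})$, and to $O(X^{\max(3/8,\Theta/2)+\vep})$, where $\Theta$ is the supremum of the real parts of the zeros of $\zeta$. Both asymptotic formulas hold uniformly for $X\ge h^{1/2+\vep}$, and this range is essentially best possible.
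\end{abstract}

\maketitle

\section{Introduction}

This paper is about the size of the error made in counting the integer solutions of $b^2-4ac=h$ with $a$ and $c$ in a box. Throughout, $h$ is a positive integer with $h\equiv0,1 \pmod 4$, since for other residues there are no solutions. We write $h=Df^2$, where $D$ is a fundamental discriminant or $D=1$. Let $\tau(n)$ be the number of integers $b$ with $b^2=n$. The smooth count and the sharp count are
\[
S_h(X)=\sum_{a,c\ge1}\tau(4ac+h)e^{-(a+c)/X},\qquad
N_h(X)=\sum_{1\le a,c\le X}\tau(4ac+h).
\]
To give their main terms, put
\[
W_h(s)=\sum_{d\mid f}\mu(d)\chi_D(d)d^{-s}\sigma_{1-2s}(f/d),\qquad L(s,h)=L(s,\chi_D)W_h(s),
\]
and
\[
\beta_h=\begin{cases}\dfrac6{\pi^2}L(1,h)&\text{if } D>1,\\[2ex]
\dfrac6{\pi^2}\Big(2\gamma-2\dfrac{\zeta'}{\zeta}(2)-\displaystyle\sum_{n\mid f}\frac{\Lambda(n)}n\Big)&\text{if } D=1.\end{cases}
\]
Here $\gamma$ is Euler's constant, and below $\eta$ is Dedekind's function. Our first theorem determines the order of the error in the smooth count.

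\begin{theorem}\label{smooth}
Write $S_h(X)=C_1(h)X\log X+C_2(h)X+\mc R_h^{S}(X)$, where
\[
C_1(h)=\frac{3\tau(h)}\pi,\qquad C_2(h)=\pi\beta_h-C_1(h)\big(\gamma+\log(4\eta(i)^4)\big)-2\tau(h).
\]
\begin{enumerate}
\item[(i)] Uniformly for $X\ge\sqrt h$,
\[
\mc R_h^S(X)\ll_\vep h^\vep\big(D^{1/4}f^{7/64}X^{1/2}+h^{1/2}\big).
\]
\item[(ii)] For every fixed $h$,
\[
\mc R_h^S(X)=X^{1/2}\Psi_h(\log X)+o(X^{1/2}),
\]
where $\Psi_h$, given in \eqref{Psi}, is a uniformly almost periodic function of mean zero which does not vanish identically. In particular $\mc R_h^S(X)$ is both $O(X^{1/2})$ and $\Omega_\pm(X^{1/2})$.
\end{enumerate}
\end{theorem}

The sharp count turns out to have a smaller error than the smooth one. Let $\Theta\in[\frac12,1]$ be the supremum of the real parts of the zeros of $\zeta(s)$.

\begin{theorem}\label{sharp}
Write
\[
N_h(X)=\frac{12\tau(h)}{\pi^2}X(\log X-1)+\big(4\beta_h-2\tau(h)\big)X+\mc R_h(X).
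\]
\begin{enumerate}
\item[(i)] Uniformly for $X\ge2$, we have $\mc R_h(X)\ll_\vep h^\vep(D^{1/4}X^{1/2}\log X+h^{1/2})$.
\item[(ii)] There is a constant $c_0>0$ such that for fixed $h$ and large $X$,
\begin{align}
\mc R_h(X)&\ll X^{1/2}\exp\big(-c_0(\log X)^{3/5}(\log\log X)^{-1/5}\big),\label{VK}\\
\mc R_h(X)&\ll X^{\max(3/8,\,\Theta/2)+\vep}.\label{power}
\end{align}
\item[(iii)] For fixed $h$ we have $\mc R_h(X)=\Omega_\pm(X^{1/4})$, and $\mc R_h(X)=\Omega_\pm(X^{\Re\rho/2})$ for each nontrivial zero $\rho$ of $\zeta$ with $\zeta(\rho/2)L(\rho/2,h)\ne0$. Moreover
\[
\int_1^X\mc R_h(x)^2\,dx\ll X^{1+\Theta+\vep}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Both theorems give asymptotic formulas for $X\ge h^{1/2+\vep}$, and the exponent $\frac12$ cannot be lowered. Indeed, let $X=h^\vartheta$ with $0<\vartheta<\frac12$. Only $O(1+X^2/\sqrt h)$ values of $b$ occur in $N_h(X)$, so $N_h(X)\ll h^\vep(1+X^2/\sqrt h)$, and the same bound follows for $S_h(X)$. The main terms are $\gg Xh^{-\vep}$. For $D>1$ this follows from Siegel's theorem and $W_h(1)\ge1$, and for $D=1$ from $\beta_h\ll\log\log 3h$.
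\end{remark}

These results improve the following theorem.

\begin{theorem}[Hulse--Kuan--K\i ral--Lim \cite{HKKL}]
For fixed $h$ there are constants $C_1(h),C_2(h)$ with $S_h(X)=C_1(h)X\log X+C_2(h)X+O(X^{1/2+\vep})$.
\end{theorem}

A remark in \cite{HKKL} gives the error term $O(X^{34/39})$ for $N_h(X)$. It also says that the two counts have the same main term, but the leading terms in fact differ by a factor $4/\pi$. Related smoothed sums are studied by Lowry-Duda \cite{LD}.

All our theorems are unconditional. A recent preprint \cite{OA} gives $\Theta\le\frac78$, and a proof of the Riemann hypothesis has been announced \cite{Al}. We use neither. Granting the first, \eqref{power} gives $O(X^{7/16+\vep})$. Granting the second, it gives $O(X^{3/8+\vep})$, and the mean square bound in (iii) matches the exponent $\frac14$ of the lower bound. We expect $O(X^{1/4+\vep})$ to hold pointwise, but we do not prove this. For square $h$, Proposition \ref{box} reduces the question to the squarefree divisor problem, so on the Riemann hypothesis Baker's exponent $\frac4{11}$ \cite{Ba2} carries over to that case.

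Counts in a ball go back, for square $h$, to Oh and Shah \cite{OS}. Their result was made uniform in $h$ as follows.

\begin{theorem}[Kelmer--Kontorovich \cite{KK}]
Let $\theta=\frac7{64}$, $\delta<\frac3{40+72\theta}$ and $\lambda>\frac32+2\theta$. If $h$ is a square and $T\ge h^\lambda$, the number of solutions with $2a^2+b^2+2c^2\le T^2$ is
\[
\tfrac{\sqrt{72}}{\pi}\,T(\log T+c_h)+O(h^{\lambda\delta}T^{1-\delta}),
\]
with an explicit constant $c_h$.
\end{theorem}

They ask for asymptotics when $\sqrt h<T<h^{3/2}$. As $2a^2+b^2+2c^2=2(a+c)^2+h$, the next theorem answers this for $T\ge\sqrt{3h}$, with a power saving throughout that range. Put
\[
m_h(u)=\pi\beta_h+C_1(h)\log\frac{\sqrt{u^2+h}}{4\eta(i)^4}.
\]

\begin{theorem}\label{ball}
Uniformly for $X\ge\sqrt h$, the number of $(a,b,c)\in\Z^3$ with $b^2-4ac=h$ and $|a+c|\le X$ is
\[
\int_{-X}^Xm_h(u)\,du+O_\vep\big(D^{1/6}f^{7/96}X^{2/3+\vep}\big).
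\]
\end{theorem}

For fixed nonsquare $h$ the exponent $\frac23$ is due to Good \cite{Go}; see also \cite{CP}, and \cite{Ch} for $\Omega$-results on such sharp counts. Baier \cite{Bai} treats the complementary range $X\le\sqrt h$ with a smooth weight.

We use two methods. For the sharp count, the symmetry between $a$ and $c$ makes $b$ run over complete residue systems, so that no cusp forms appear. A similar gain for the maximum norm was found for $ad-bc=h$ by Chapman and Mudgal \cite{CM} and by Dhanda, Haynes and Prasala \cite{DHP}. We then split a M\"obius sum as in Montgomery and Vaughan \cite{MV}, and estimate a bilinear sum of the kind used by Baker \cite{Ba1}. A zero density theorem takes the place of the Riemann hypothesis assumed in those papers.

For the smooth count we expand a series of Huber's type \cite{Hu} over the geodesics of discriminant $h$. The same geometry underlies \cite{KK} and \cite{Bai}. There are two difficulties. For square $h$ the series is not square-integrable, and we subtract the Kronecker limit function. For the lower bound we must show, for each $h$, that some cusp form contributes. We do this by showing that the continuous spectrum is too small to account for a single solution.

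Sections \ref{sec2} and \ref{sec3} introduce the automorphic function and the Dirichlet series. Theorems \ref{sharp}, \ref{smooth} and \ref{ball} are proved in Sections \ref{sec4}, \ref{sec5} and \ref{sec6} respectively. The appendix treats the special function that we need. The value of $\vep$ may change from line to line.

\section{The Automorphic Function $V(z)$}\label{sec2}

Let $\Gamma=\mathrm{PSL}_2(\Z)$, $\Delta=y^2(\partial_x^2+\partial_y^2)$ and $d\mu=y^{-2}dx\,dy$. Let $(u_j)$ be a real orthonormal basis of Hecke--Maass cusp forms for $\Gamma$, with $\Delta u_j=-(\frac14+t_j^2)u_j$ and Hecke eigenvalues $\lambda_j(n)$. We recall from \cite{Iw} that $t_j>1$ and that
\begin{equation}\label{weyl}
\sum_{t_j\le T}u_j(z)^2\ll T^2
\end{equation}
locally uniformly in $z$. The Eisenstein series $E(z,s)=y^s+\cdots$ satisfies $E(i,s)=2\zeta(s)L(s,\chi_{-4})/\zeta(2s)$.

Let $\mc Q_h$ be the set of integral forms $Q=[a,b,c]$ of discriminant $h$, and put
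\[
Q_z=\frac{a|z|^2+bx+c}{y}.
\]
Then $Q_i=a+c$, and $(Q\circ M)_z=(\det M)Q_{Mz}$ when $\det M>0$. The quantity $v=Q_z/\sqrt h$ is the hyperbolic sine of the signed distance from $z$ to the geodesic $C_Q=\{z:Q_z=0\}$. If $\ell$ is the arc length of the projection of $z$ to $C_Q$, then
\[
d\mu=dv\,d\ell,\qquad \Delta=\mc L+(1+v^2)^{-1}\partial_\ell^2,\qquad\text{where }\ \mc L=\partial_v(1+v^2)\partial_v .
\]
For $s=\frac12+it$, let $\varphi_t$ be the even solution of $\mc L\varphi=s(s-1)\varphi$ with $\varphi_t(0)=1$. For an even Schwartz function $k$ define
\[
\hat k(t)=\int_\R k(v)\varphi_t(v)\,dv,\qquad F(z)=F_h(z)=\sum_{Q\in\mc Q_h}k\Big(\frac{Q_z}{\sqrt h}\Big).
\]
The identity
\begin{equation}\label{norm}
|Q(z,1)|^2=y^2(Q_z^2+h)
\end{equation}
shows that the coefficients of $Q$ are $O(1+|Q_z|)$ for $z$ in a compact set. So $F$ is smooth and $\Gamma$-invariant. Integration by parts gives
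\begin{equation}\label{parts}
\widehat{\mc Lk}(t)=-(\tfrac14+t^2)\hat k(t).
\end{equation}
By Proposition \ref{app}(a), $\hat k$ is therefore entire and decays rapidly in horizontal strips.

For $a\neq0$ we have
\begin{equation}\label{square}
4ayQ_z=(2ax+b)^2+4a^2y^2-h,
\end{equation}
so these terms of $F$ contribute $O(y^{-B})$ for every $B$ as $y\to\infty$. The terms with $a=0$ have $b^2=h$. By Poisson summation in $c$ they contribute $Ay+O(y^{-B})$, where
\[
A=\tau(h)\int_\R k(u/\sqrt h)\,du .
\]
The function $\mc K(z)=-\frac3\pi\log(y|\eta(z)|^4)$ is $\Gamma$-invariant. Its constant term is $y-\frac3\pi\log y$, and its other Fourier terms decay exponentially. Hence
\[
V(z)=F(z)-A\mc K(z)
\]
is $O(\log y)$ in the cusp, and lies in $L^2(\Gamma\backslash\HH)$.

Let $\Gamma_Q$ be the stabilizer of $Q$, and define the periods
\[
P_j(h)=\sum_{Q\in\mc Q_h/\Gamma}\int_{\Gamma_Q\backslash C_Q}u_j\,d\ell .
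\]

\begin{prop}\label{unfold}
We have $\langle V,u_j\rangle=\langle F,u_j\rangle=\hat k(t_j)P_j(h)$. For $Q^0=[1,0,-h/4]$ and $s=\frac12+it$ with $\Re s>0$,
\[
\int_\HH k\Big(\frac{Q^0_z}{\sqrt h}\Big)y^s\,d\mu=\hat k(t)g(s),\qquad
g(s)=\Big(\frac{\sqrt h}2\Big)^s\frac{\sqrt\pi\,\Gamma(\frac s2)}{\Gamma(\frac{s+1}2)} .
\]
\end{prop}

\begin{proof}
Since $\Delta\mc K$ is constant, $\mc K$ is orthogonal to $u_j$. Unfolding writes $\langle F,u_j\rangle$ as a sum over $Q\in\mc Q_h/\Gamma$ of integrals $\int k(v)w(v)\,dv$. Here $w(v)$ is the integral of $u_j$ with respect to $\ell$, taken modulo $\Gamma_Q$. As a function of $\ell$, the form $u_j$ is periodic if $h$ is not a square, and decays rapidly with its derivatives if $h$ is a square. Thus $\mc Lw=-(\frac14+t_j^2)w$, and the even part of $w$ is $w(0)\varphi_{t_j}$. This proves the first claim.

The same argument applies to $y^s$, which decays exponentially in $\ell$. The integral converges absolutely, as one sees by taking $s$ real. In this case $w(0)=(\sqrt h/2)^s\int_0^\pi\sin^{s-1}\theta\,d\theta=g(s)$.
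\end{proof}

\section{The Dirichlet Series}\label{sec3}

Both counts are governed by $\nu_h(a)=\#\{b\bmod 2a: b^2\equiv h\bmod 4a\}$. By \cite[Proposition 3]{Za},
\begin{equation}\label{Z}
Z_h(s):=\sum_{a\ge1}\frac{\nu_h(a)}{a^s}=\frac{\zeta(s)L(s,h)}{\zeta(2s)} .
\end{equation}
Write $W_h(s)=\sum w_h(n)n^{-s}$. This is a finite sum, and
\begin{equation}\label{w}
\sum_n|w_h(n)|n^{-1/2}\le\sigma_0(f)^2 .
\end{equation}
For $D=1$, a computation at prime powers gives $W_h(1)=1$ and $W_h'(1)=-\sum_{n\mid f}\Lambda(n)/n$. So in all cases
\begin{equation}\label{laurent}
Z_h(s)=\frac{3\tau(h)}{\pi^2(s-1)^2}+\frac{\beta_h}{s-1}+O(1)\quad(s\to1),
\end{equation}
and $\beta_h\ll h^\vep$. The divisor bound, together with \eqref{norm} at $z=i$, gives
\begin{equation}\label{small}
\#\{Q\in\mc Q_h:ac<0\}+\#\{Q\in\mc Q_h:|a+c|\le2\sqrt h\}\ll h^{1/2+\vep}.
\end{equation}

\begin{prop}\label{box}
Uniformly for $X\ge1$,
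\[
N_h(X)=4\sum_{a\le X}\nu_h(a)-2\tau(h)X+O_\vep(h^{1/2+\vep}).
\]
\end{prop}

\begin{proof}
Let $\mc A$ be the set of $Q\in\mc Q_h$ with $1\le c\le a\le X$. Let $\mc A'$ be the set of those with $1\le a\le X$ and $-2a<b\le2a$. Then $\#\mc A'=2\sum_{a\le X}\nu_h(a)$, and $N_h(X)$ equals $2\#\mc A$ minus the number of forms in $\mc A$ with $a=c$.

Every form in $\mc A'$ has $c=(b^2-h)/4a<a$. So $\mc A'\setminus\mc A$ consists of the forms in $\mc A'$ with $c\le0$. There are $\tau(h)X+O(\sqrt h)$ of these with $c=0$, and $O(h^{1/2+\vep})$ with $c<0$ by \eqref{small}.

The forms in $\mc A\setminus\mc A'$, and the forms in $\mc A$ with $a=c$, all have $|b|\ge2a$. Send such a form to $[a,\,|b|-2a,\,a-|b|+c]\in\mc Q_h$. The last coefficient is at most $c-a\le0$. It is not zero, since that would force $|b|=2a=2c$ and $h=0$. The map is at most two-to-one, so \eqref{small} bounds the number of these forms too.
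\end{proof}

We next find the constant term of $V$. Put $P(s)=2Z_h(s)g(s)$.

\begin{prop}\label{const}
For $y>0$,
\[
\int_0^1V(x+iy)\,dx=\overline V+\frac1{2\pi}\int_\R P(\thf-it)\hat k(t)y^{1/2+it}\,dt,
\]
where
\[
\overline V=\int_\R k\Big(\frac u{\sqrt h}\Big)\Big(\pi\beta_h+C_1(h)\log\frac{\sqrt{u^2+h}}4\Big)du .
\]
\end{prop}

\begin{proof}
Let $F^0(y)$ be the constant term of $F$. The forms with $a=0$ contribute exactly $Ay$ to it. The forms with $a>0$ and with $a<0$ contribute equally, as $k$ is even. For $a>0$, group the values of $b$ into classes modulo $2a$ and unfold the integral over $x$. The substitution $z\mapsto z/a-b/2a$ turns $Q_z$ into $Q^0_z$. So Proposition \ref{unfold} gives
\[
\int_0^\infty(F^0(y)-Ay)y^{s-2}\,dy=P(s)\hat k(t)\qquad(\Re s>1).
\]
We invert this Mellin transform and move the line of integration to $\Re s=\frac12$. This is allowed because $Z_h$ grows polynomially in $\Re s\ge\frac12$ and $\hat k$ decays rapidly. The only pole crossed is at $s=1$.

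We have $g(1)=\pi\sqrt h/2$ and $(g'/g)(1)=\log(\sqrt h/4)$. By \eqref{laurent} and Proposition \ref{app}(d), the residue of $P(s)\hat k(t)y^{1-s}$ is
\[
\int_\R k\Big(\frac u{\sqrt h}\Big)\Big(\pi\beta_h+C_1(h)\log\frac{\sqrt{u^2+h}}{4y}\Big)du=\overline V-\frac3\pi A\log y .
\]
Subtracting the constant term of $A\mc K$ finishes the proof.
\end{proof}

\section{The inverse Mellin integrals}\label{sec4}

In this section we prove Theorem \ref{sharp}. Let $\zeta_D(s)=\zeta(s)L(s,\chi_D)=\sum r(n)n^{-s}$, so that $0\le r(n)\le\sigma_0(n)$. For $x>0$ put
\[
\mc E_h(x)=\sum_{a\le x}\nu_h(a)-\Res_{s=1}Z_h(s)\frac{x^s}s,\qquad
U(x)=\sum_{n\le x}r(n)-\Res_{s=1}\zeta_D(s)\frac{x^s}s .
\]
Proposition \ref{box} says that $\mc R_h(X)=4\mc E_h(X)+O(h^{1/2+\vep})$. By \eqref{Z},
\begin{equation}\label{conv}
\mc E_h(x)=\sum_nw_h(n)\mc E_D(x/n),\qquad \mc E_D(x)=\sum_{d\ge1}\mu(d)U(x/d^2).
\end{equation}

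\begin{proof}[Proof of Theorem \ref{sharp}(i)]
Let $D>1$ and $x,u\ge1$. Split the sum $\sum_{de\le x}\chi_D(d)$ at $d=u$. The P\'olya--Vinogradov inequality gives $U(x)\ll u+x\sqrt D(\log D)/u$. Hence $U(x)\ll D^{1/4+\vep}x^{1/2}$ for $x\ge1$, and for $D=1$ this is Dirichlet's bound. For $x<1$ we have $U(x)\ll D^\vep x^{3/4}$. So $\mc E_D(x)\ll D^{1/4+\vep}x^{1/2}\log(2+x)$ for all $x>0$, and the claim follows from \eqref{w} and \eqref{conv}.
\end{proof}

For the rest of the section $h$ is fixed. By \eqref{conv}, it suffices to prove the upper bounds for $\mc E_D$. We use the truncated Voronoi formula (\cite[\S12.4]{Ti} for $D=1$, and \cite{FI} in general): for $1\le N\le x$,
\begin{equation}\label{vor}
U(x)=\frac{(Dx)^{1/4}}{\pi\sqrt2}\sum_{n\le N}\frac{r(n)}{n^{3/4}}\cos\Big(4\pi\sqrt{\frac{nx}D}-\frac\pi4\Big)+O\big(x^{1/2+\vep}N^{-1/2}\big).
\end{equation}
With $N=x^{1/3}$ it gives $U(x)\ll x^{2/5}$ for $x\ge1$.

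We also need mean values. The fourth moments of $\zeta$ and $L(s,\chi_D)$ give $\int_{-T}^T|\zeta_D(\sigma+it)|^2dt\ll T^{1+\vep}$ for $\frac12\le\sigma<1$ and $T\ge1$. The functional equation gives $\zeta_D(it)\ll(1+|t|)^{1+\vep}$. By the convexity of mean values \cite[\S7.8]{Ti},
\begin{equation}\label{mean}
\Big(\int_{-T}^T|\zeta_D(\sigma+it)|^{1/\sigma}dt\Big)^\sigma\ll T^{1-\sigma+\vep}\qquad(0<\sigma\le\thf).
\end{equation}
By H\"older's inequality it follows that
\begin{equation}\label{mean2}
\int_{-T}^T|\zeta_D(\sigma+it)|^2dt\ll T^{3-4\sigma+\vep}\qquad(0<\sigma\le\thf).
\end{equation}

\begin{proof}[Proof of \eqref{VK}]
By the Vinogradov--Korobov zero-free region, $\sum_{d\le u}\mu(d)\ll\delta u$ for $u\ge X^{1/4}$, where $\delta=\exp(-c_1(\log X)^{3/5}(\log\log X)^{-1/5})$ for some $c_1>0$. In the sum \eqref{conv} for $\mc E_D(X)$, the terms $d\le\sqrt{\delta X}$ contribute $O(\delta^{1/10}X^{1/2})$. By partial summation, the others contribute
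\[
\ll\delta X^{1/2}\Big(\delta^{1/2}|U(1/\delta)|+\int_0^{1/\delta}x^{-1/2}|dU(x)|\Big)\ll\delta^{1/2}X^{1/2}\log X .\qedhere
\]
\end{proof}

The bound \eqref{power} follows from the next two propositions. We may assume that $\Theta<1$ and that $X$ is a large integer.

\begin{prop}\label{head}
We have $\sum_{d\le X^{1/4}}\mu(d)U(X/d^2)\ll X^{3/8+\vep}$.
\end{prop}

\begin{proof}
Apply \eqref{vor} with $N=X^{1/4}$. The error terms add up to $O(X^{3/8+\vep})$. Split the main terms into ranges $M\le d<2M$ and $N\le n<2N$, where now $1\le M,N\le X^{1/4}$. Each range contributes $O(X^{1/4+\vep}M^{-1/2}N^{-3/4}\Sigma)$, where
\[
\Sigma=\sum_{N\le n<2N}\Big|\sum_{M\le d<2M}c_d\exp\Big(\frac{4\pi i\sqrt{nX/D}}d\Big)\Big|,\qquad|c_d|\le1 .
\]
Put $J=MN^{1/2}X^{-1/4}\le M$. We claim that $\Sigma\ll MNJ^{-1/2}=X^{1/8}M^{1/2}N^{3/4}$, which proves the proposition.

If $J\le1$ the claim is trivial. Otherwise cut the range of $d$ into $O(M/J)$ intervals of length at most $J$, and apply Cauchy's inequality over $n$ and the intervals. A pair $d,d'$ with $|d-d'|=l\ge1$ leads to a sum over $n$ whose phase has size $G_l=l\sqrt{NX}/M^2$. By van der Corput's second derivative test, that sum is $O(G_l^{1/2}+NG_l^{-1/2})$. Therefore
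\[
\Sigma^2\ll\frac{NM^2}J\Big(N+J\big(G_J^{1/2}+NG_J^{-1/2}\big)\Big).
\]
Since $G_J=NX^{1/4}/M\ge N$, we have $J(G_J^{1/2}+NG_J^{-1/2})\ll NM^{1/2}X^{-1/8}\le N$. The claim follows.
\end{proof}

Put
\[
M^\flat(s)=\sum_{d\le X^{1/4}}\frac{\mu(d)}{d^{2s}},\qquad M^\sharp(s)=\frac1{\zeta(2s)}-M^\flat(s),\qquad \omega(s)=\frac1s\int_X^{X+1}x^s\,dx .
\]
In vertical strips $\omega(s)\ll X^{\Re s}|s|^{-1}\min(1,X/|s|)$. Apply Perron's formula to $\zeta_DM^\sharp$, average it over $[X,X+1]$, and move the contour past $s=1$. This gives
\[
\mc E_D(X)=\sum_{d\le X^{1/4}}\mu(d)U(X/d^2)+I+O(\log X),
\]
where
\[
I=\frac1{2\pi i}\int_{(1/2+\vep)}\zeta_D(s)M^\sharp(s)\omega(s)\,ds .
\]

\begin{prop}\label{tail}
We have $I\ll X^{\max(3/8,\Theta/2)+\vep}$.
\end{prop}

\begin{proof}
Insert the identity $1=\pi^{-1/2}\int_\R e^{(s-iu)^2}du$ into $I$. For $s=\sigma+it$ the new factor has modulus $e^{\sigma^2-(t-u)^2}$. So for each $u$ only the range $|t-u|\le\log X$ matters, and we may move this part of the contour at negligible cost.

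\emph{The range $|u|>X^{1/4}$.} We keep the line $\sigma=\frac12+\vep$. The mean value theorem for Dirichlet series gives
\[
\int_{-T}^T|M^\sharp(s)|^2dt\ll\sum_{d>X^{1/4}}\frac{T+d}{d^{2+4\vep}}\ll TX^{-1/4}+1 .
\]
Apply Cauchy's inequality in dyadic ranges $|t|\asymp T\gg X^{1/4}$, using the factor $\min(1,X/T)$ in $\omega$ to sum over $T$. The contribution is $O(X^{3/8+\vep})$.

For $|u|\le X^{1/4}$ we treat the two terms of $M^\sharp=1/\zeta(2s)-M^\flat$ separately.

\emph{The term $M^\flat$.} Move the line to $\sigma=\frac14$. Over $|t|\le2X^{1/4}$ we have $\int|\zeta_D(s)/s|^2dt\ll X^\vep$ by \eqref{mean2}, and $\int|M^\flat(s)|^2dt\ll X^{1/4}\log X$. So the contribution is $O(X^{1/4+1/8+\vep})$.

\emph{The term $1/\zeta(2s)$.} Let $\vartheta(u)$ be the least element of $\frac12+\vep\Z_{\ge0}$ such that $\zeta(w)\ne0$ for $\Re w>\vartheta(u)$ and $|\Im w-2u|\le4\log X$. Then $\vartheta(u)\le\Theta+\vep$. We have
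\[
1/\zeta(2s)\ll X^\vep\qquad\text{for }\ \sigma\ge\vartheta(u)/2+\vep,\quad|t-u|\le\log X .
\]
This is Littlewood's argument \cite[\S14.2]{Ti}: apply the Borel--Carath\'eodory theorem and the three circles theorem to the logarithm of $\zeta(w)(w-1)/(w+1)$, on discs centred at $2+2it$. We may therefore move the contour to $\sigma=\vartheta(u)/2+\vep$, which is less than $\frac12$ for small $\vep$.

Fix one of the finitely many values $\vartheta$. Let $\mc T$ be the set of $t$ within $\log X$ of some $u$ with $|u|\le X^{1/4}$ and $\vartheta(u)=\vartheta$. These $u$ contribute
\[
\ll X^{\sigma+\vep}\int_{\mc T}\frac{|\zeta_D(\sigma+it)|}{1+|t|}\,dt+1,\qquad\sigma=\vartheta/2+\vep .
\]
If $\vartheta>\frac12$, each $t\in\mc T$ is within $3\log X$ of $\frac12\Im\rho$ for some zero $\rho$ with $\Re\rho>\vartheta-\vep$. Ingham's theorem \cite[\S9.19]{Ti} bounds the number of zeros with $\Re\rho\ge\alpha$ and $|\Im\rho|\le T$ by $O(T^{3(1-\alpha)/(2-\alpha)}\log^5T)$. Thus
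\[
\operatorname{meas}\big(\mc T\cap[-T,T]\big)\ll X^{O(\vep)}T^{3(1-\vartheta)/(2-\vartheta)}\qquad(1\le T\le2X^{1/4}).
\]
For $\vartheta=\frac12$ this bound is trivial. By H\"older's inequality and \eqref{mean}, the range $1+|t|\asymp T$ contributes
\[
\ll X^{\vartheta/2+O(\vep)}\,T^{-\vartheta/2}\,\big(T^{3(1-\vartheta)/(2-\vartheta)}\big)^{1-\vartheta/2}
=X^{\vartheta/2+O(\vep)}\,T^{(3-4\vartheta)/2}.
\]
If $\vartheta\le\frac34$, this is $O(X^{3/8+O(\vep)})$ because $T\ll X^{1/4}$. If $\vartheta>\frac34$, it is $O(X^{\Theta/2+O(\vep)})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(iii)]
For $\frac12<\Re s<1$ we have $\int_0^\infty\mc E_h(x)x^{-s-1}dx=Z_h(s)/s$. The part of this integral over $[1,\infty)$ thus continues to $Z_h(s)/s$ minus its polar part at $s=1$, which is regular on the positive real axis. By Landau's oscillation theorem, any pole $s_0\neq1$ of $Z_h$ with $\Re s_0>0$ gives $\mc E_h(X)=\Omega_\pm(X^{\Re s_0})$. This applies to $s_0=\rho/2$ when $\zeta(\rho/2)L(\rho/2,h)\ne0$.

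By Selberg's theorem, $\zeta(2s)$ has $\gg T\log T$ zeros on $\Re s=\frac14$ up to height $T$. The numerator of \eqref{Z} has only $O(T)$ zeros there, counted with multiplicity. For $\zeta$ and $L(s,\chi_D)$ this follows from the Bohr--Landau theorem and the functional equation, and $W_h$ is a Dirichlet polynomial. So $Z_h$ has a pole on that line.

For the mean square we may assume $\Theta<1$. Then $1/\zeta(2s)\ll(1+|t|)^\vep$ in each half-plane $\sigma\ge\sigma_0>\Theta/2$. By \eqref{mean2}, $Z_h(s)/s$ is square-integrable on vertical lines, uniformly in closed substrips of $\Theta/2<\sigma<1$. The Paley--Wiener theorem now gives $\int_1^\infty\mc E_h(x)^2x^{-2\sigma-1}dx<\infty$ for every $\sigma>\Theta/2$.
\end{proof}

\section{Spectral Expansion}\label{sec5}

\begin{prop}\label{formula}
For every even Schwartz function $k$,
\begin{align*}
\sum_{Q\in\mc Q_h}k\Big(\frac{a+c}{\sqrt h}\Big)&=\int_\R k\Big(\frac u{\sqrt h}\Big)m_h(u)\,du+\sum_j\hat k(t_j)P_j(h)u_j(i)\\
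&\qquad+\frac1{4\pi}\int_\R\hat k(t)P(\thf-it)E(i,\thf+it)\,dt .
\end{align*}
\end{prop}

\begin{proof}
By the spectral theorem \cite[Chapter 7]{Iw}, in $L^2$ we have
\[
V=V_0+\sum_j\langle V,u_j\rangle u_j+\frac1{4\pi}\int_\R V_1(t)E(\cdot,\thf+it)\,dt .
\]
Here $V_0$ is the mean value of $V$, and $V_1(t)=\langle V,E(\cdot,\frac12+it)\rangle$ lies in $L^2(\R)$. By the functional equation of $E$, the constant term of $V$ is $V_0+\frac1{2\pi}\int V_1(t)y^{1/2+it}dt$. Compare this with Proposition \ref{const}. Since $y^{-1/2}\notin L^2(dy/y)$, we get $V_0=\overline V$. Then $V_1(t)=P(\frac12-it)\hat k(t)$ by Fourier inversion.

The cuspidal coefficients are given by Proposition \ref{unfold}. They decay rapidly, as we see by applying that proposition to $\mc L^mk$ and using \eqref{parts}. So the expansion converges locally uniformly, and it holds pointwise. Finally $F(i)=V(i)+A\mc K(i)$, and $\overline V+A\mc K(i)=\int k(u/\sqrt h)m_h(u)\,du$.
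\end{proof}

From now on $\mc B=D^{1/4}f^{7/64}$. Note that $\mc B\le h^{1/4}$.

\begin{prop}\label{bounds}
Uniformly in $h$ and $T\ge1$,
\begin{align}
\sum_{t_j\le T}|P_j(h)u_j(i)|&\ll_\vep h^{1/4+\vep}\mc B\,T^{3/2+\vep},\label{cusp}\\
\int_{-T}^T|P(\thf-it)E(i,\thf+it)|(1+|t|^{-1})\,dt&\ll_\vep h^{1/4+\vep}\mc B\,T^{3/4+\vep}.\label{eis}
\end{align}
\end{prop}

\begin{proof}
We start with \eqref{eis}. We have $g(\frac12+it)\ll h^{1/4}(1+|t|)^{-1/2}$ and $1/\zeta(1+2it)\ll\min(|t|,\log(2+|t|))$. The convexity bound and \eqref{w} give $L(\frac12+it,h)\ll h^\vep D^{1/4}(1+|t|)^{1/4+\vep}$. Finally
\[
\int_{-T}^T|\zeta(\thf+it)^2L(\thf+it,\chi_{-4})|\,dt\ll T^{1+\vep}
\]
by Cauchy's inequality and the classical moments. Together these prove \eqref{eis}.

For \eqref{cusp} we first reduce to $h=D$ by a known Hecke relation (see \cite{KaS}, \cite{Bai}), whose short proof we include. Let $p$ be prime, and let $M$ run over the integer matrices of determinant $p$, modulo $\mathrm{SL}_2(\Z)$ on the left. Then
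\begin{equation}\label{hecke}
\sum_MF_h(Mz)=F_{hp^2}(z)+\Big(\frac hp\Big)F_h(z)+pF_{h/p^2}(z),
\end{equation}
where the last term is omitted unless $h/p^2$ is a discriminant. Indeed, a form $Q'\in\mc Q_{hp^2}$ occurs on the left once for each lattice containing $\Z^2$ with index $p$ on which $Q'$ takes integer values.
\begin{itemize}
\item If $p\nmid Q'$, then $Q'$ is equivalent to a form with $p\nmid a$, $p\mid b$ and $p^2\mid c$. There is exactly one such lattice.
\item If $p\mid Q'$, the lattices correspond to the zeros of $Q'/p$ in $\mathbb P^1(\mathbb F_p)$. There are $1+(\frac hp)$ of them if $p^2\nmid Q'$, and $1+p$ if $p^2\mid Q'$.
\end{itemize}
This proves \eqref{hecke}. Take its inner product with $u_j$, choosing $k$ with $\hat k(t_j)\neq0$, and solve the resulting recursion. We get
\[
P_j(Df^2)=P_j(D)f^{1/2}\sum_{d\mid f}\mu(d)\chi_D(d)d^{-1/2}\lambda_j(f/d).
\]
By the Kim--Sarnak bound $|\lambda_j(n)|\le\sigma_0(n)n^{7/64}$ \cite{KS}, this is $O(f^{1/2+7/64+\vep}|P_j(D)|)$. By \eqref{weyl} and Cauchy's inequality, it remains to prove that
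\begin{equation}\label{bessel}
\sum_{t_j\le T}P_j(D)^2\ll(DT)^{1+\vep}.
\end{equation}

Take $h=D$ and $k(v)=Tk_0(Tv)$. Here $k_0\ge0$ is a fixed even smooth function of integral $1$, supported in $[-\frac1{10},\frac1{10}]$. By Proposition \ref{app}(b), $\hat k(t_j)\ge\frac12$ for $t_j\le T$. By Bessel's inequality it suffices to show that $\|F-F^*\|_2^2\ll(DT)^{1+\vep}$ for some $F^*$ orthogonal to the cusp forms. Let $z$ lie in the standard fundamental domain.

If $D>1$, take $F^*=0$. All forms have $a\ne0$. If $|Q_z|\le\sqrt D$, then \eqref{square} shows that $|a|y\le2\sqrt D$, and that $|2ax+b|$ lies in an interval of length $O(|a|y)$. So each $a$ allows $O(y\,\nu_D(|a|))$ values of $b$. As $\nu_D(a)\le r(a)\le\sigma_0(a)$, we obtain $F(z)\ll T\sqrt D\log D$. Also $F\ge0$, and its integral is $\frac\pi3\overline V=2\sqrt D\,L(1,\chi_D)$. Hence $\|F\|_2^2\ll TD\log^2D$.

If $D=1$, take $F^*=2y$ for $y>1$ and $F^*=0$ otherwise. Forms with $a\ne0$ have $|Q_z|\ge y-\frac1{4y}>\frac1{10}$, so $F(z)=2\sum_ck((x+c)/y)$. By Poisson summation and Parseval's identity, the mean square over $x$ of this sum minus $2y$ is $O(Ty(1+y/T)^{-2})$. Hence $\|F-F^*\|_2^2\ll T\log2T$. This proves \eqref{bessel}.
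\end{proof}

We can now show that the cusp forms always contribute.

\begin{prop}\label{nonzero}
For every $h$ there is a $t$ with $\sum_{t_j=t}P_j(h)u_j(i)\ne0$.
\end{prop}

\begin{proof}
Suppose not. Then the sum over $j$ in Proposition \ref{formula} vanishes for every $k$. Choose $[a_0,b_0,c_0]\in\mc Q_h$ and put $v_0=(a_0+c_0)/\sqrt h$. Let $k_0\ge0$ be an even smooth function of compact support with $k_0(0)=1$. For large $T$ take
\[
k(v)=k_0(T(v-v_0))+k_0(T(v+v_0)).
\]
The left side of the formula is at least $1$, and the integral of $m_h$ is $O(1/T)$.

The function $\mc L^mk$ is $O(T^{2m})$ and is supported on a set of measure $O(1/T)$. So \eqref{parts} and Proposition \ref{app}(a) give $\hat k(t)\ll T^{-1}(1+|t|/T)^{-2}$ for real $t$. By \eqref{eis}, the Eisenstein integral is $O(T^{-1/4+\vep})$. Letting $T\to\infty$ gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
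Let $Y=X/\sqrt h\ge1$. Fix an even smooth function $\xi$ with values in $[0,1]$, equal to $0$ for $|v|\le1$ and to $1$ for $|v|\ge2$. We apply Proposition \ref{formula} to $k(v)=\xi(v)e^{-|v|/Y}$.

In $\sum_Qe^{-|a+c|/X}$, the forms with $ac>0$ contribute $2S_h(X)$, and those with $ac=0$ contribute $\tau(h)(4X+O(1))$. So by \eqref{small},
\[
\sum_{Q\in\mc Q_h}k\Big(\frac{a+c}{\sqrt h}\Big)=2S_h(X)+4\tau(h)X+O(h^{1/2+\vep}).
\]
We have $\int_0^\infty\log(1+h/u^2)\,du=\pi\sqrt h$ and $\int_0^\infty e^{-u/X}\log u\,du=X(\log X-\gamma)$. Therefore
\[
\int_\R k\Big(\frac u{\sqrt h}\Big)m_h(u)\,du=2C_1(h)X\log X+2\big(C_2(h)+2\tau(h)\big)X+O(h^{1/2+\vep}).
\]
Combining these, we find that
\begin{align}
2\mc R_h^S(X)&=\sum_j\hat k(t_j)P_j(h)u_j(i)\notag\\
&\qquad+\frac1{4\pi}\int_\R\hat k(t)P(\thf-it)E(i,\thf+it)\,dt+O(h^{1/2+\vep}).\label{RS}
\end{align}
For each $m$ we have $\mc L^mk(v)\ll_me^{-|v|/2Y}$, uniformly in $Y\geq1$. By \eqref{parts} and Proposition \ref{app}(b),
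\begin{equation}\label{khat}
\hat k(t)\ll Y^{1/2}(1+|t|^{-1})(1+|t|)^{-2}\qquad(t\in\R).
\end{equation}
By Proposition \ref{bounds}, the two spectral terms in \eqref{RS} are $O(Y^{1/2}h^{1/4+\vep}\mc B)=O(h^\vep\mc BX^{1/2})$. This proves (i).

Now fix $h$ and let $X\to\infty$. For each fixed real $t\ne0$, Proposition \ref{app}(c) gives
\[
\hat k(t)=4Y^{1/2}\Re\big(\mathbf c(t)\Gamma(\thf+it)Y^{it}\big)+O_t(1).
\]
By \eqref{khat} and dominated convergence, we may insert this into \eqref{RS} at a cost of $o(X^{1/2})$. The Eisenstein integral is then $o(X^{1/2})$ by the Riemann--Lebesgue lemma. This proves the asymptotic formula in (ii), with
\begin{equation}\label{Psi}
\Psi_h(x)=2h^{-1/4}\Re\sum_jP_j(h)u_j(i)\,\mathbf c(t_j)\Gamma(\thf+it_j)h^{-it_j/2}e^{it_jx}.
\end{equation}
The series converges absolutely, so $\Psi_h$ is uniformly almost periodic. Its mean is zero because $t_j\ne0$. Since $\mathbf c(t)\Gamma(\frac12+it)\ne0$, Proposition \ref{nonzero} shows that one of its Fourier coefficients is nonzero. So $\Psi_h$ takes both signs, and by almost periodicity
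\[
\liminf_{x\to\infty}\Psi_h(x)<0<\limsup_{x\to\infty}\Psi_h(x).\qedhere
\]
\end{proof}

\section{Sums over balls}\label{sec6}

Theorem \ref{ball} follows from Proposition \ref{formula} with another choice of $k$. Let $Y=X/\sqrt h\ge1$ and $0<\delta\le\frac12$. Take even smooth functions $k_-\le1_{[-Y,Y]}\le k_+$ which agree with the indicator function outside $\big||v|-Y\big|\le\delta Y$, and whose $n$th derivatives are $O_n((\delta Y)^{-n})$. For $k=k_\pm$ and real $t$ we claim that
\begin{equation}\label{ballhat}
\hat k(t)\ll Y^{1/2}|t|^{-1}(1+\delta|t|)^{-1}.
\end{equation}
In each of the following three ranges we use Proposition \ref{app}(b). For $|t|\le1$ the claim is immediate. For $1\le|t|\le1/\delta$, integration by parts gives
\[
(\tfrac14+t^2)\hat k(t)=\int_\R k'(v)(1+v^2)\varphi_t'(v)\,dv\ll|t|Y^{1/2}.
\]
For $|t|\ge1/\delta$, note that $\mc Lk$ is $O(\delta^{-2})$ and is supported on a set of measure $O(\delta Y)$ where $|v|\asymp Y$. Then \eqref{parts} gives $\hat k(t)\ll Y^{1/2}\delta^{-1}t^{-2}$.

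By \eqref{ballhat} and Proposition \ref{bounds}, the spectral terms are $O(h^\vep\mc BX^{1/2}\delta^{-1/2-\vep})$. The main terms for $k_\pm$ differ from $\int_{-X}^Xm_h(u)\,du$ by $O(\delta X^{1+\vep})$. Choose $\delta=\frac12(\mc B^2/X)^{1/3}$, which is allowed because $\mc B^2\le\sqrt h\le X$. The total error is $O(\mc B^{2/3}X^{2/3+\vep})$, and this proves Theorem \ref{ball}.

\appendix
\section{}

The even solution used above is
\[
\varphi_t(v)={}_2F_1\big(\tfrac14+\tfrac{it}2,\tfrac14-\tfrac{it}2;\thf;-v^2\big).
\]

\begin{prop}\label{app}
The following statements hold.
\begin{enumerate}
\item[(a)] For $|\Im t|\le B$ we have $\varphi_t(v)\ll(1+|v|)^B$.
\item[(b)] For real $t\ne0$,
\[
\varphi_t(v)\ll\frac{1+|t|^{-1}}{(1+|v|)^{1/2}},\qquad\varphi_t'(v)\ll\frac{|t|+|t|^{-1}}{(1+|v|)^{3/2}} .
\]
If $T\ge1$, $0\le t\le T$ and $|v|\le\frac1{10T}$, then $\varphi_t(v)\ge\frac12$.
\item[(c)] For fixed real $t\ne0$ and $v\ge1$,
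\[
\varphi_t(v)=2\Re\big(\mathbf c(t)v^{-1/2+it}\big)+O_t(v^{-5/2}),\qquad\mathbf c(t)=\frac{\sqrt\pi\,\Gamma(it)}{\Gamma(\frac14+\frac{it}2)^2}.
\]
\item[(d)] At $s=\frac12+it=1$ we have $\varphi_t=1$ and $\partial_s\varphi_t=\frac12\log(1+v^2)$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\psi(r)=(\cosh r)^{1/2}\varphi_t(\sinh r)$. Then $\psi''+t^2\psi=\psi/(4\cosh^2r)$, with $\psi(0)=1$ and $\psi'(0)=0$. So for $r\ge0$,
\[
\psi(r)=\cos tr+\int_0^r\frac{\sin t(r-r')}t\,\frac{\psi(r')}{4\cosh^2r'}\,dr' .
\]
Since $|t^{-1}\sin tx|\le xe^{|\Im t|x}$ for $x\geq0$, Gronwall's inequality gives $\psi(r)\ll(1+r)e^{|\Im t|r}$. This proves (a).

For real $t$, insert this bound into the integral equation and into its derivative. We get $\psi\ll1+|t|^{-1}$ and $\psi'\ll1+|t|$, which give the two upper bounds in (b). The equation also gives $|\psi(r)-\cos tr|\le\frac18r^2\max_{[0,r]}|\psi|$, and the lower bound in (b) follows.

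Part (c) is the connection formula for ${}_2F_1$ at infinity. In (d) it is clear that $\varphi_t=1$. Differentiating $\mc L\varphi=s(s-1)\varphi$ at $s=1$ gives $\mc L(\partial_s\varphi)=1$, and the even solution vanishing at $0$ is $\frac12\log(1+v^2)$.
\end{proof}

\end{document}
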